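\documentclass[11pt,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\intro}[1]{\emph{#1}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\hfin}{h_{\mathrm{fin}}}
\newcommand{\hall}{h_{\infty}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gJ}{\mathcal{J}}
\spnewtheorem{fact}[lemma]{Fact}{\bfseries}{\itshape}

\begin{document}

\title{On the height of ramseyan splits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Optimal bounds over all linear orderings}
\institute{}
\maketitle

\begin{abstract}
In Colcombet's form, the factorisation forest theorem says that a linear
ordering labelled additively by a finite semigroup $S$ has a ramseyan split of
bounded height. The known bounds are $|S|$ for finite orderings and $2|S|$ for
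arbitrary ones.

We prove a transfer theorem: if the finite suborderings of a labelled ordering
have ramseyan splits of height $h$, then the whole ordering has one of height
$2h-1$. So, for each individual semigroup, infinite orderings cost less than
twice as much as finite ones. The general bound becomes $2|S|-1$, and we show
that this is exact for every value of $|S|$, even over complete countable
scattered orderings.

We also give an explicit bound in which the nonregular $\gD$-classes contribute
only logarithmically. It can be exponentially smaller than the earlier bounds,
and for every semigroup it is at most quadratic in the optimal height.
\end{abstract}

\section{Introduction}

Simon's theorem of factorisation forests~\cite{simon90} decomposes every finite
word, relative to a morphism into a finite semigroup $S$, into a tree of bounded
height whose wide nodes repeat a single idempotent. Most applications proceed by
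induction on this height, and the bound has therefore been revisited several
times. It went from $9|S|$ in~\cite{simon90} to $7|S|$ in~\cite{chalopinleung04}
and $3|S|$ in~\cite{col07}, and Kufleitner~\cite{kufleitner08} found the exact
worst case, $3|S|-1$.

Colcombet~\cite{col07} restated the theorem in terms of \emph{ramseyan splits},
which also make sense over infinite linear orderings. He obtained splits of
height $|S|$ over finite orderings and ordinals, and of height $3|S|$ over
complete orderings~\cite[Theorem~4]{col07}. He later removed the hypothesis of
completeness and lowered the bound to $2|S|$~\cite{col10}. This is the form used
for monadic logic over countable orderings~\cite{ccp18} and, recently, for
automata over scattered orderings~\cite{braipsonclara26}. In the
survey~\cite{col21}, the size $|S|$ is refined to a parameter $N(S)$, the largest
total weight of a chain of $\gD$-classes. There a nonregular class weighs $1$,
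and a regular class $D$ weighs the number $N(D)$ of its elements that lie in
subgroups. The bounds then read $N(S)$ and $2N(S)$.

These results leave two questions. Is the factor $2$ between finite and infinite
orderings necessary? And how far are the bounds from the truth for a given
semigroup? Write $\hfin(S)$ for the least height that suffices for all finite
orderings labelled by $S$, and $\hall(S)$ for the least height that suffices for
all linear orderings. Our main result is that
\[
\hfin(S)\ \leq\ \hall(S)\ \leq\ 2\hfin(S)-1
\qquad\text{for every finite semigroup } S\ .
\]
It comes from a compactness property of individual labellings, whose proof makes
no use of Green's relations. Every bound for finite words thus carries over to
all linear orderings, and in particular $\hall(S)\leq 2N(S)-1\leq 2|S|-1$.
We prove a matching lower bound for every value of $|S|$ on a complete ordering.
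The exact bound in~\cite[Theorem~4]{col07} is therefore $2|S|-1$, with or without
completeness.

In the worst case this saves a single level, and no more can be saved. For a
given semigroup the gain may be much larger. We define a parameter $W(S)\leq|S|$
in which only the regular $\gD$-classes are summed, the others entering through a
logarithm. Writing $\ell(S)$ for the largest number of classes in a chain of
regular $\gD$-classes, we show that
\[
\sqrt{W(S)/2}\ \leq\ \hfin(S)\ \leq\ W(S)
\qquad\text{and}\qquad
\hall(S)\ \leq\ W(S)+\ell(S)\ .
\]
The lower bound has no analogue for $|S|$ or $N(S)$, both of which can be
exponential in $\hall(S)$.

The idea of counting only the regular classes is due to Jecker~\cite{jecker21},
who used $\ell(S)$ to bound the length of words without repeated idempotent
factors. Lopez, Monmege and Talbot~\cite{lmt24} applied it to the automata that
compute forward ramseyan splits. For matrix monoids, factorisation trees of height
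quadratic in the dimension are known under a weaker condition on wide
nodes~\cite{aglsw26}. Here we keep the original ramseyan condition. We do not
treat the deterministic variant of~\cite{col07}.

Section~\ref{section:definitions} fixes the definitions. The transfer theorem is
proved in Section~\ref{section:transfer}, and its optimality in
Section~\ref{section:optimality}. Section~\ref{section:structure} deals with the
parameter $W(S)$, and Section~\ref{section:consequences} draws consequences for
some classes of semigroups.

\section{Definitions}
\label{section:definitions}

\subsection{Linear orderings}

Subsets of a linear ordering carry the induced order. For two subsets, $X<Y$
means that $x<y$ for all $x\in X$ and $y\in Y$, and we identify a point with its
singleton in this notation. We write $C=C_1+\dots+C_r$ when $C$ is the union of
the sets $C_i$ and $C_i<C_j$ for $i<j$. A set is \intro{convex} if it contains
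every point lying between two of its points. For $\gamma\subseteq I$, the
\intro{components} of $I\setminus\gamma$ are the maximal nonempty convex subsets
of $I$ that avoid $\gamma$. The set $\gamma$ is \intro{cofinal} in $I$ if every
$x\in I$ satisfies $x\leq y$ for some $y\in\gamma$; \intro{coinitial} is the
symmetric notion.

An ordering is \intro{complete} if its nonempty subsets that are bounded above
have a supremum, and those that are bounded below have an infimum. It is
\intro{scattered} if it contains no copy of the rationals. We use the axiom of
choice freely.

\subsection{Additive labellings and ramseyan splits}

Throughout, $S$ is a nonempty finite semigroup. An \intro{additive labelling} of a
linear ordering $\alpha$ assigns a value $\sigma(x,y)\in S$ to all $x<y$ in
$\alpha$, in such a way that $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$ for $x<y<z$.
We let $\sigma(X)$ be the set of values taken on pairs from $X$. A set $X$ is
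\intro{homogeneous} if $\sigma(X)\subseteq\set e$ for some idempotent $e$. This
includes the sets with at most one point.

A \intro{split of height $h$} is a mapping $s:\alpha\to[1,h]$, and $s(x)$ is the
\intro{level} of $x$. Two points are \intro{neighbours} if they have the same
level and no point between them has a smaller one. The split is \intro{ramseyan}
if each class of neighbours is homogeneous. For $X\subseteq\alpha$, we denote by
$\hgt(X)$ the least height of a ramseyan split of the ordering $X$ with the
restricted labelling. Thus $\hgt(\emptyset)=0$. The numbers $\hfin(S)$ and
$\hall(S)$ are the suprema of $\hgt(\alpha)$ over all finite, respectively all,
linear orderings labelled by $S$.

\begin{fact}\label{fact:height}
Let $I$ be a labelled linear ordering.
\begin{enumerate}
\item If $J$ is convex in $I$, then $\hgt(J)\leq\hgt(I)$.
\item If $\gamma\subseteq I$, $\hgt(\gamma)\leq p$, and every component $C$ of
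  $I\setminus\gamma$ has $\hgt(C)\leq q$, then $\hgt(I)\leq p+q$.
\item If $I$ is nonempty and every homogeneous $\gamma\subseteq I$ is disjoint
  from some convex $J\subseteq I$ with $\hgt(J)\geq q$, then $\hgt(I)\geq q+1$.
\end{enumerate}
\end{fact}
\begin{proof}
For item~1, restrict the split. For item~2, keep the levels on $\gamma$ and add
$p$ to the levels on each component; a class of neighbours is then a class of
$\gamma$ or of one component. For item~3, take for $\gamma$ the points of level
$1$ in a ramseyan split of $I$. The split of $J$ does not use that level.\qed
\end{proof}

\section{From finite to arbitrary linear orderings}
\label{section:transfer}

\subsection{The statement}

\begin{theorem}[transfer]\label{theorem:transfer}
Let $\sigma$ be an additive labelling from a linear ordering $\alpha$ to a finite
semigroup, and let $h\geq1$. Assume that every finite subset of $\alpha$ is
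contained in a finite set $F\subseteq\alpha$ with $\hgt(F)\leq h$.
Then $\hgt(\alpha)\leq 2h-1$.
\end{theorem}

We have $\hfin(S)\leq|S|$ by~\cite[Theorem~3]{col07}; this also follows from
Theorem~\ref{theorem:structure} below. Hence the next result is immediate.

\begin{theorem}\label{theorem:main}
For every finite semigroup $S$, we have $\hall(S)\leq 2\hfin(S)-1$. In particular,
every additive labelling from a linear ordering to $S$ has a ramseyan split of
height at most $2|S|-1$.
\end{theorem}

A limit of ramseyan splits need not be ramseyan, because the points of small
level that separate two classes may escape into a gap of $\alpha$. We first keep
these points in a larger ordering. We then replace them, one level at a time, by
points of $\alpha$. For the rest of the section, $\alpha$ is nonempty and
satisfies the hypothesis of Theorem~\ref{theorem:transfer}.

\subsection{A limit of the finite splits}

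The first lemma is a standard use of ultraproducts.

\begin{lemma}\label{lemma:extension}
There are a linear ordering $\beta\supseteq\alpha$, an additive extension of
$\sigma$ to $\beta$, and a ramseyan split $s:\beta\to[1,h]$ with the following
property. Whenever $a<v<b$ with $a,b\in\alpha$ and $v\in\beta$, there is
$x\in\alpha$ with $a<x<b$ such that, for all $u\in\beta$,
\begin{equation}\label{eq:substitute}
\sigma(u,x)=\sigma(u,v)\ \text{ if } u\leq a\ ,
\qquad
\sigma(x,u)=\sigma(v,u)\ \text{ if } u\geq b\ .
\end{equation}
\end{lemma}
We call such an $x$ a \intro{substitute for $v$ between $a$ and $b$}.
\begin{proof}
Let $\Phi$ be the set of nonempty finite $F\subseteq\alpha$ with $\hgt(F)\leq h$.
Fix a ramseyan split of height $h$ of each of them. The sets
$\set{F\in\Phi : x\in F}$, for $x\in\alpha$, have the finite intersection
property, so some ultrafilter on $\Phi$ contains them all. Let
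$(\beta,<,\sigma,s)$ be the ultraproduct of the structures $F$, each with its
order, labelling and split. As $S$ and $[1,h]$ are finite, the labelling and the
split are described by finitely many relations, and additivity and ramseyanity
are first-order properties. They hold in $\beta$ by \L o\'s's theorem. We embed
$\alpha$ by sending $x$ to the class of a sequence almost everywhere equal to $x$.

Let $a<v<b$, and let $(v_F)$ represent $v$. For almost all $F$ we have
$a<v_F<b$, $\sigma(a,v_F)=\sigma(a,v)$ and $\sigma(v_F,b)=\sigma(v,b)$.
Take $x=v_F$ for one such $F$. Additivity gives~\eqref{eq:substitute}.\qed
\end{proof}

For a convex set $I\subseteq\alpha$, let $\widehat I$ be its convex hull in
$\beta$, and let $m(I)$ be the least level of $s$ on $\widehat I$. We put
$m(\emptyset)=h+1$. Shrinking $I$ can only increase $m(I)$.

A convex set $A$ is \intro{right-stable} if $m(A')=m(A)$ for every nonempty final
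segment $A'$ of $A$. Final segments of a right-stable set are right-stable. Every
nonempty convex set has a nonempty right-stable final segment: take one that
maximises $m$. \intro{Left-stable} sets are defined symmetrically, with initial
segments.

A convex set $C\subseteq\alpha$ is a \intro{$k$-triple} if $C=A+B+A'$, where
$A$ is right-stable, $A'$ is left-stable, and $m(A),m(B),m(A')\geq k$. Any of the
three parts may be empty.

\subsection{Removing one level}

\begin{lemma}\label{lemma:one-level}
Let $I\subseteq\alpha$ be nonempty and convex, and let $k=m(I)$. There is a
nonempty homogeneous set $\gamma\subseteq I$ such that every component of
$I\setminus\gamma$ is a $(k+1)$-triple. If $I$ is right-stable then $\gamma$ is
cofinal in $I$, and if $I$ is left-stable then $\gamma$ is coinitial in $I$.
\end{lemma}
\begin{proof}
Let $V$ be the set of points of level $k$ in $\widehat I$. These points are
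neighbours, so $\sigma(V)\subseteq\set e$ for an idempotent $e$.

Say that two points of $I\setminus V$ are equivalent if no point of $V$ lies
between them, and call the classes \intro{blocks}. Each block $X$ is convex and
has $m(X)>k$. For any blocks $X<Y$ there is $v\in V$ with $X<v<Y$. We call
$(X,Y)$ a \intro{jump} if no point of $I$ lies between $X$ and $Y$.

\smallskip\noindent\emph{One point for each jump.}
Fix a point $z_X$ in every block $X$. For each jump $(X,Y)$, choose $a\in X$ and
$b\in Y$ such that
\[
a\geq z_X\ ,\quad b\leq z_Y\ ,\quad
X\cap[a,+\infty[\ \text{is right-stable},\quad
Y\cap\,]-\infty,b]\ \text{is left-stable}.
\]
Choose $v\in V$ with $a<v<b$, and a substitute $x_{XY}$ for $v$ between $a$ and
$b$. Note that $x_{XY}\in X\cup Y$. Let $\gamma_0$ consist of $V\cap I$ and of all
the points $x_{XY}$.

We check that $\sigma(\gamma_0)\subseteq\set e$. Let $x$ be the point of a jump,
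with data $a,v,b$. A point $w\in V\cap I$ lies outside $[a,b]$, so the value
between $w$ and $x$ is $e$ by~\eqref{eq:substitute}. Let $x'$ be the point of a
later jump, with data $a',v',b'$. The choice of the points $z_X$ ensures
$b\leq a'$. Two applications of~\eqref{eq:substitute} give
$\sigma(x,x')=\sigma(v,x')=\sigma(v,v')=e$.

\smallskip\noindent\emph{Definition of $\gamma$.}
Call $x\in I$ \intro{tame} if, for every $w\in V$ and every block $Z$,
\[
x<Z<w\ \text{ implies }\ \sigma(x,w)=e\ ,
\qquad\text{and}\qquad
w<Z<x\ \text{ implies }\ \sigma(w,x)=e\ .
\]
The points of $V\cap I$ are tame. So is each $x_{XY}$. Indeed, if $x_{XY}<Z<w$,
then $Z=Y$ or $Z>Y$, hence $w>b$ and~\eqref{eq:substitute} applies; the other side
is symmetric. By Zorn's lemma, there is a maximal set $\gamma$ of tame points with
$\gamma_0\subseteq\gamma$ and $\sigma(\gamma)\subseteq\set e$.
Let $C$ be a component of $I\setminus\gamma$. It is disjoint from $V$.

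\smallskip\noindent\emph{At most one block is included in $C$.}
Two blocks $X<Y$ included in $C$ cannot form a jump, since $x_{XY}\in\gamma$. So
some point of $C$ lies between them, and its block is included in $C$ too. Hence,
if $C$ includes two blocks, it includes four, and we can find $v_0,v,v_1\in V$ and
blocks $X_i\subseteq C$ with
\[
X_0<v_0<X_1<v<X_2<v_1<X_3\ .
\]
Take $a\in X_1$, $b\in X_2$, and a substitute $x$ for $v$ between $a$ and $b$.
Then $x\in C$. If $y\in\gamma$ and $y<x$, then $y<X_1<v$. Since $y$ is tame,
$\sigma(y,x)=\sigma(y,v)=e$. In the same way, $\sigma(x,y)=e$ for $y\in\gamma$
with $y>x$.

The point $x$ is tame as well. Suppose $x<Z<w$, with $Z$ a block and $w\in V$.
If $w>b$, then $\sigma(x,w)=\sigma(v,w)=e$. Otherwise $w<b<v_1$. The block of $x$
differs from $Z$, so there is $u\in V$ with $x<u<Z$. As
$\sigma(u,w)=e=\sigma(u,v_1)$, we obtain
\[
\sigma(x,w)=\sigma(x,u)\,e=\sigma(x,v_1)=\sigma(v,v_1)=e\ .
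\]
The other side is symmetric, using $v_0$. Thus $\gamma\cup\set x$ contradicts the
maximality of $\gamma$.

\smallskip\noindent\emph{The component $C$ is a $(k+1)$-triple.}
By convexity and the previous step, $C$ meets at most three blocks, and two
consecutive ones form a jump $(X,Y)$. The point $x_{XY}$ is outside $C$. If it
lies in $X$, then $C\cap X$ is a final segment of $X$ located after $x_{XY}$, and
is therefore right-stable. If it lies in $Y$, then $C\cap Y$ is left-stable.

If $C$ meets one block, take $B=C$. If it meets two, one of the two traces is
stable on the required side, and we take the other as $B$. If it meets three
blocks $X<Y<Z$, then $Y\subseteq C$. This forces $x_{XY}\in X$ and $x_{YZ}\in Z$,
and we take $C=(C\cap X)+Y+(C\cap Z)$. In all cases each part is inside a block,
so its value of $m$ exceeds $k$.

\smallskip\noindent\emph{The remaining assertions.}
Suppose that $\gamma$ is empty. Then $I$ is a component, so it consists of at most
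three blocks, and there is no jump. So $I$ is a block, which contradicts $m(I)=k$.
Suppose that $\gamma$ is not cofinal. The points of $I$ after $\gamma$ form a
component, whose last nonempty part is a final segment of $I$ on which $m$ exceeds
$k$. Hence $I$ is not right-stable. The last claim is symmetric.\qed
\end{proof}

\subsection{Proof of the statement}

Stability is what allows the three parts of a triple to be treated with two
levels.

\begin{lemma}\label{lemma:triple}
For $1\leq k\leq h+1$, every $k$-triple $C$ satisfies $\hgt(C)\leq 2(h+1-k)$.
\end{lemma}
\begin{proof}
We use downward induction on $k$. An $(h+1)$-triple is empty. Let $k\leq h$ and
$C=A+B+A'$. Lemma~\ref{lemma:one-level} provides sets $\gamma_A$, $\gamma_B$ and
$\gamma_{A'}$ in the three parts, where we take the empty set for an empty part.
Let $\gamma$ be their union.

We have $\hgt(\gamma)\leq2$. If $B$ is nonempty, give level $1$ to $\gamma_B$ and
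level $2$ to $\gamma_A\cup\gamma_{A'}$; the nonempty set $\gamma_B$ separates the
other two. If $B$ is empty, give level $1$ to $\gamma_A$ and level $2$ to
$\gamma_{A'}$.

Since $\gamma_A$ is cofinal in $A$ and $\gamma_{A'}$ is coinitial in $A'$, no
component of $C\setminus\gamma$ meets two parts. Each of them is thus a component
of $A\setminus\gamma_A$, $B\setminus\gamma_B$ or $A'\setminus\gamma_{A'}$, and is
a $(k+1)$-triple. Fact~\ref{fact:height} and the induction hypothesis give
$\hgt(C)\leq 2+2(h-k)$.\qed
\end{proof}

We can now prove Theorem~\ref{theorem:transfer}.
\begin{proof}
Apply Lemma~\ref{lemma:one-level} to $I=\alpha$. We get a homogeneous set $\gamma$
such that all components of $\alpha\setminus\gamma$ are $2$-triples. By
Lemma~\ref{lemma:triple} and Fact~\ref{fact:height},
$\hgt(\alpha)\leq 1+2(h-1)$.\qed
\end{proof}

\section{Optimality of the bound}
\label{section:optimality}

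Let $M_n$ be the semigroup $([1,n],\max)$.

\begin{theorem}\label{theorem:optimal}
For every $n\geq1$, there is a complete, countable and scattered linear ordering
$K_n$, labelled additively by $M_n$, such that $\hgt(K_n)=2n-1$.
\end{theorem}
Since $\hfin(M_n)\leq n$, Theorem~\ref{theorem:transfer} is optimal for every $h$,
and the bound $2|S|-1$ is optimal for every value of $|S|$.

\begin{proof}
Let $K_1$ be $\ints$ with the constant labelling $1$. The ordering $K_{n+1}$ is a
$\ints$-indexed sum of \intro{cells}. A cell of odd index is a copy of $K_n$. A
cell of even index has the form $p+K+q$, where $K$ is a copy of $K_n$ and $p,q$
are points. The copies of $K_n$ keep their labelling. A pair inside a cell that
involves $p$ or $q$ has value $n$, and a pair of points from different cells has
value $n+1$. This labelling is additive.

By induction, $K_n$ is countable and scattered, and has no endpoints. Moreover
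$K_{n+1}$ is isomorphic to a $\ints$-indexed sum of copies of $1+K_n$. A nonempty
set bounded above meets a last summand. Its supremum is either in that summand,
by induction, or is the first point of the next one. The existence of infima
follows, so $K_{n+1}$ is complete.

Theorem~\ref{theorem:main} gives $\hgt(K_n)\leq2n-1$. For the converse, we prove
by induction that \emph{every nonempty initial or final segment of $K_n$ has
$\hgt\geq2n-1$}. This is clear for $n=1$.

Let $U$ be such a segment of $K_{n+1}$, and let $\gamma\subseteq U$ be homogeneous.
Values inside a cell are at most $n$, and values across cells equal $n+1$. So
either $\gamma$ lies in one cell, or it has at most one point in each cell. As $U$
includes infinitely many consecutive cells, it includes three consecutive ones
that each contain at most one point of $\gamma$, the middle one being of the form
$p+K+q$. One of $p,q$ is outside $\gamma$, and by symmetry we assume it is $q$.
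Since $K_n$ has no endpoints, $\gamma$ avoids a convex set
\[
J=P+q+Q\ ,
\]
where $P$ is a nonempty final segment of $K$, and $Q$ is a nonempty initial
segment of the next cell.

Let $\delta\subseteq J$ be homogeneous. If $\delta$ meets $Q$, then it has at most
one point in $P$, and so it avoids a nonempty final segment of $P$. Otherwise it
avoids $Q$. In both cases it avoids a convex set with $\hgt\geq 2n-1$, by the
induction hypothesis. Item~3 of Fact~\ref{fact:height} gives $\hgt(J)\geq2n$, and
then $\hgt(U)\geq2n+1$.\qed
\end{proof}

\section{The height for a given semigroup}
\label{section:structure}

\subsection{The statement}

We use the standard facts on Green's relations in finite semigroups, for which
see~\cite{pin86}. Write $a\leq_\gJ b$ if $a\in S^1bS^1$. The classes of this
preorder are the $\gD$-classes, and $\leq_\gJ$ orders them. A class is
\intro{regular} if it contains an idempotent. The least class is regular.

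Let $D$ be a regular class. Recall that $N(D)$ is the number of elements of $D$
that belong to a subgroup. The \intro{shadow} of $D$ is the set
\[
\Sh(D)=\set{a\in S : D\leq_\gJ a,\text{ and no regular class } D'
\text{ satisfies } D<_\gJ D'\leq_\gJ a}\ .
\]
It includes $D$, and its other elements are not regular. Let $c(D)$ be the least
$c\geq1$ such that no product of $c$ elements of $\Sh(D)$ is strictly above $D$.
We shall see that it exists. The \intro{weight} of $D$ is
\[
w(D)=N(D)+\lceil\log_2 c(D)\rceil\ .
\]
Finally, $W(S)$ is the maximum of $w(D_1)+\dots+w(D_r)$ over the chains
$D_1<_\gJ\dots<_\gJ D_r$ of \emph{regular} classes, and $\ell(S)$ is the maximum
of $r$ over these chains.

\begin{theorem}\label{theorem:structure}
For every finite semigroup $S$, we have $W(S)\leq|S|$ and
\[
\sqrt{W(S)/2}\ \leq\ \hfin(S)\ \leq\ W(S)\ ,
\qquad
2\ell(S)-1\ \leq\ \hall(S)\ \leq\ W(S)+\ell(S)\ .
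\]
\end{theorem}

\subsection{Preparatory lemmas}

\begin{lemma}\label{lemma:size}
For every regular class $D$, $c(D)\leq|\Sh(D)\setminus D|+1$. Moreover
$W(S)\leq|S|$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_r\in\Sh(D)$ have a product strictly above $D$. The prefixes
$p_i=a_1\cdots a_i$ satisfy $D<_\gJ p_i\leq_\gJ a_1$, so they lie in
$\Sh(D)\setminus D$. Suppose $p_i=p_j$ with $i<j$, and let $f$ be the idempotent
power of $a_{i+1}\cdots a_j$. Then $p_i=p_if$, so
$D<_\gJ p_i\leq_\gJ f\leq_\gJ a_j$. This contradicts $a_j\in\Sh(D)$. The prefixes
are therefore distinct, which proves the first claim.

It follows that $w(D)\leq|D|+c(D)-1\leq|\Sh(D)|$. The shadows of the classes in a
chain of regular classes are pairwise disjoint, so $W(S)\leq|S|$.\qed
\end{proof}

The next lemma is taken from~\cite[Section~4.2]{col07}, where it is stated with
$|D|$ in place of $N(D)$. We recall the argument.

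\begin{lemma}[Colcombet]\label{lemma:regular}
If $D$ is a regular class and $\sigma(\gamma)\subseteq D$, then
$\hgt(\gamma)\leq N(D)$.
\end{lemma}
\begin{proof}
Assume that $\gamma$ has at least two points. When $a,b,ab\in D$, we have
$ab\mathrel\gR a$ and $ab\mathrel\gL b$, and the $\gL$-class of $a$ meets the
$\gR$-class of $b$ in a group. So, for $x\in\gamma$, the $\gL$-class $L(x)$ of
$\sigma(y,x)$ does not depend on $y<x$, and the $\gR$-class $R(x)$ of
$\sigma(x,z)$ does not depend on $z>x$. When both are defined,
$H(x)=L(x)\cap R(x)$ is a group. At an endpoint of $\gamma$, choose the missing
class so that this still holds.

For each group $H$ that occurs, fix $x_H$ with $H(x_H)=H$. On the points with
$H(x)=H$, all values of $\sigma$ are in $H$. For such a point, let $g(x)$ be
$\sigma(x_H,x)$, $1_H$ or $\sigma(x,x_H)^{-1}$ according as $x>x_H$, $x=x_H$ or
$x<x_H$. Then $\sigma(x,y)=g(x)^{-1}g(y)$ for any two of these points $x<y$. The
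mapping $g$ has at most $N(D)$ fibres on $\gamma$, and they are homogeneous. Give
each fibre its own level.\qed
\end{proof}

We also need Shelah's additive Ramsey theorem~\cite[Theorem~1.1]{shelah75}: an
additive labelling of a limit ordinal by a finite semigroup has an unbounded
homogeneous subset. Consequently, every nonempty labelled ordering has a cofinal
homogeneous subset. Take its maximum if there is one, and otherwise apply the
theorem to a well-ordered cofinal subset.

\begin{lemma}\label{lemma:separation}
Let $C=P_1+\dots+P_r$, with nonempty parts and $r\leq2^\lambda$. There is
$\delta\subseteq C$ with $\hgt(\delta)\leq\lambda$ such that each component of
$C\setminus\delta$ is included in one part. Moreover, every labelled ordering with
fewer than $2^\lambda$ points has $\hgt\leq\lambda$.
\end{lemma}
\begin{proof}
For each $i\leq r$ with $i<2^\lambda$, choose a cofinal homogeneous set
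$\delta_i\subseteq P_i$. Give it the level $\lambda-\nu(i)$, where $2^{\nu(i)}$ is
the largest power of $2$ dividing $i$. Between two indices with the same value of
$\nu$ lies an index with a larger value. The classes of neighbours of
$\delta=\bigcup_i\delta_i$ are therefore the sets $\delta_i$. By cofinality, no
component of $C\setminus\delta$ meets two parts. For the last claim, take
singletons as parts; then $\delta=C$.\qed
\end{proof}

\subsection{Proof of the upper bounds}

For a regular class $D$, let $W_D$ be the maximum of $\sum_i w(D_i)$ over the
chains of regular classes whose least member is $D$. Define $W_D^+$ in the same
way with $\sum_i(w(D_i)+1)$. Applied to the least class of $S$, the following lemma
gives the two upper bounds of Theorem~\ref{theorem:structure}.

\begin{lemma}\label{lemma:upper}
Let $D$ be a regular class, and assume that all values in $\sigma(\alpha)$ are
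$\geq_\gJ D$. Then $\hgt(\alpha)\leq W_D^+$. If $\alpha$ is finite, then
$\hgt(\alpha)\leq W_D$.
\end{lemma}
\begin{proof}
We use downward induction on $D$, and assume $\alpha$ nonempty. Put $c=c(D)$ and
$\lambda=\lceil\log_2c\rceil$. We start with three remarks.
\begin{itemize}
\item[(a)] Let $x\leq x'<y'\leq y$. If $\sigma(x',y')$ is in $D$, then so is
  $\sigma(x,y)$. The same holds with $\Sh(D)$ in place of $D$.
\item[(b)] If $y_0<\dots<y_c$ and all $\sigma(y_{i-1},y_i)$ are in $\Sh(D)$, then
  $\sigma(y_0,y_c)\in D$.
\item[(c)] If $P\subseteq\alpha$ has at least two points and
  $\sigma(P)\cap\Sh(D)=\emptyset$, then some regular class $D'>_\gJ D$ is below
  all values in $\sigma(P)$. So the induction hypothesis applies to $P$.
\end{itemize}
The first two follow from the definitions. For (c), choose one pair for each of
the finitely many values in $\sigma(P)$, and let $x$ and $y$ be the least and the
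greatest point used. Then $\sigma(x,y)$ is below all these values, is above $D$,
and is not in $\Sh(D)$.

\smallskip\noindent\emph{Case of a finite ordering.}
We refine the greedy factorisation of~\cite{col07}. Let $x_0=\min\alpha$, and let
$x_{i+1}$ be the least $y>x_i$ with $\sigma(x_i,y)\in\Sh(D)$, as long as there is
one. Let $\Gamma$ be the set of all the $x_i$, and $\gamma$ the set of those whose
index is a multiple of $c$. By (a) and (b), $\sigma(\gamma)\subseteq D$. Within
$\Gamma$, each component of $\Gamma\setminus\gamma$ has at most $c-1<2^\lambda$
points. Lemmas~\ref{lemma:regular} and~\ref{lemma:separation} give
$\hgt(\Gamma)\leq N(D)+\lambda=w(D)$.

A component $P$ of $\alpha\setminus\Gamma$ immediately follows some $x_i$. By (a)
and the choice of $x_{i+1}$, the set $\set{x_i}\cup P$ has no value in $\Sh(D)$.
By (c), $\hgt(P)\leq W_{D'}$ for some regular $D'>_\gJ D$. Fact~\ref{fact:height}
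gives $\hgt(\alpha)\leq W_D$.

\smallskip\noindent\emph{Case of an arbitrary ordering.}
By Zorn's lemma, choose a maximal $\gamma\subseteq\alpha$ with
$\sigma(\gamma)\subseteq D$. Then $\hgt(\gamma)\leq N(D)$. Let $C$ be a component
of $\alpha\setminus\gamma$. Let $C_1$ be the set of $y\in C$ such that
$\sigma(x,y)\notin D$ for some $x\in\gamma$ with $x<y$. By (a), $C_1$ is an
initial segment of $C$ and has no value in $D$. By maximality of $\gamma$, each
$y\in C_2=C\setminus C_1$ satisfies $\sigma(y,x)\notin D$ for some $x\in\gamma$
with $x>y$. So $C_2$ has no value in $D$ either.

Suppose first that no regular class is strictly above $D$. Then all values are in
$\Sh(D)$. If $C_1$ had points $y_1<\dots<y_c$, then (b) would give
$\sigma(x,y_c)\in D$ for every $x\in\gamma$ before $C$, contradicting $y_c\in C_1$.
Hence $|C_1|\leq c-1$, and likewise $|C_2|\leq c-1$. By
Lemma~\ref{lemma:separation}, $\hgt(C)\leq\lambda+1$, and so
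$\hgt(\alpha)\leq w(D)+1=W_D^+$.

Otherwise, let $M\geq1$ be the maximum of $W_{D'}^+$ over the regular classes
$D'>_\gJ D$. For $y\in C_1$, let $j(y)$ be the largest $j$ for which there are
$y_0<\dots<y_j\leq y$ in $C_1$ with all $\sigma(y_{i-1},y_i)$ in $\Sh(D)$. By (b),
$0\leq j(y)<c$. The function $j$ is nondecreasing. If $y<y'$ and
$\sigma(y,y')\in\Sh(D)$, then $j(y')>j(y)$: in a longest sequence for $y$, move the
last point to $y$, using (a), and append $y'$. So the fibres of $j$ cut $C_1$ into
at most $c$ convex parts without values in $\Sh(D)$. The same argument applies to
$C_2$.

Thus $C$ is a sum of at most $2c\leq2^{\lambda+1}$ parts. Each part is a singleton
or falls under (c), so it has $\hgt\leq M$. Lemma~\ref{lemma:separation} and
Fact~\ref{fact:height} give $\hgt(C)\leq\lambda+1+M$, and then
$\hgt(\alpha)\leq w(D)+1+M=W_D^+$.\qed
\end{proof}

\subsection{Proof of the lower bounds}

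We show that each ingredient of $W(S)$ is, by itself, a lower bound on $\hfin(S)$.

\begin{lemma}\label{lemma:lower-length}
We have $\hall(S)\geq2\ell(S)-1$ and $\hfin(S)\geq\ell(S)$.
\end{lemma}
\begin{proof}
Let $\ell=\ell(S)$. As shown by Jecker~\cite{jecker21} for monoids, $S$ contains a
copy of $M_\ell$. Indeed, let $D_1<_\gJ\dots<_\gJ D_\ell$ be regular, and start
with an idempotent $f_\ell\in D_\ell$. Given $f=f_{i+1}$, write an idempotent
$e\in D_i$ as $e=xfy$ with $x,y\in S^1$, and put $f_i=fyexf$. Then $f_i$ is
idempotent, $xf_iy=e$, and $f_if=ff_i=f_i$. So $f_i\in D_i$, and
$f_if_j=f_{\min(i,j)}$ for all $i,j$.

Theorem~\ref{theorem:optimal} now gives the first inequality, and
Theorem~\ref{theorem:main} turns it into the second.\qed
\end{proof}

\begin{lemma}\label{lemma:lower-log}
For every regular class $D$, $\hfin(S)\geq\lceil\log_2(c(D)+1)\rceil$.
\end{lemma}
\begin{proof}
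Let $c=c(D)$. The case $c=1$ is trivial. Otherwise there are
$a_1,\dots,a_{c-1}\in\Sh(D)$ whose product is strictly above $D$. Label
$[0,c-1]$ by $\sigma(i,j)=a_{i+1}\cdots a_j$. All values lie in
$\Sh(D)\setminus D$, so none is idempotent. In a ramseyan split, every class of
neighbours is then a singleton. By induction on $h$, such a split of height $h$
has at most $2^h-1$ points.\qed
\end{proof}

The last lemma extends to all regular classes the lower bounds known for
factorisation trees over rectangular bands~\cite{simon89} and
groups~\cite{chalopinleung04,kufleitner08}.

\begin{lemma}\label{lemma:lower-class}
For every regular class $D$, $\hfin(S)\geq N(D)$.
\end{lemma}
\begin{proof}
Fix an idempotent $e\in D$, and let
\[
T=\set{(p,q)\in S^2 : pq=e,\ ep=p,\ qe=q}\ .
\]
We first check that $|T|\geq N(D)$. For each idempotent $f\in D$, fix
$a_f\in eSf$ and $b_f\in fSe$ with $a_fb_f=e$ and $b_fa_f=f$. To an element $g$ of
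the maximal subgroup with identity $f$, associate $(p,q)=(a_fg,\,g^{-1}b_f)\in T$.
This mapping is injective, since $f=qp$ and $g=b_fp$.

Given a word $(p_1,q_1)\cdots(p_r,q_r)$ over $T$, label its positions by
$\sigma(i,j)=q_ip_j$. This is additive, because $q_ip_jq_jp_k=q_iep_k=q_ip_k$.
Consider a homogeneous set with value $f$, first position $i$ and last position
$k$. Each of its other positions $j$ satisfies
\[
p_j=p_iq_ip_j=p_if
\qquad\text{and}\qquad
q_j=q_jp_kq_k=fq_k\ .
\]
So all positions of a homogeneous set, except at most two, carry the same letter.

For nonempty $U\subseteq T$, define a word $u_U$ over $U$. Let $u_{\set t}=t$.
For $|U|\geq2$, let $u_U$ be the cube of the concatenation of the words
$u_{U\setminus\set t}$, for $t\in U$. In a homogeneous set of positions of $u_U$,
all but at most two carry one letter $t\in U$. This set therefore avoids one of
the three copies of $u_{U\setminus\set t}$. By Fact~\ref{fact:height} and
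induction, $\hgt(u_U)\geq|U|$. Take $U=T$.\qed
\end{proof}

We can now conclude the proof of Theorem~\ref{theorem:structure}.
\begin{proof}
By Lemmas~\ref{lemma:lower-log} and~\ref{lemma:lower-class}, every regular class
has weight at most $2\hfin(S)$. By Lemma~\ref{lemma:lower-length}, a chain of
regular classes has at most $\hfin(S)$ members. Hence $W(S)\leq2\hfin(S)^2$. The
other inequalities are in Lemmas~\ref{lemma:size}, \ref{lemma:upper}
and~\ref{lemma:lower-length}.\qed
\end{proof}

\section{Consequences}
\label{section:consequences}

Combining Theorems~\ref{theorem:main} and~\ref{theorem:structure} with the bound
$\hfin(S)\leq N(S)$ of~\cite{col21}, we obtain
\[
\hall(S)\ \leq\ \min\set{\,2N(S)-1,\ \ 2W(S)-1,\ \ W(S)+\ell(S)\,}\ .
\]
This is smaller than $2N(S)$ for every $S$. The following cases show how large the
difference can be.

\begin{example}[an exponential gain]
Let $S=\set{a,a^2,\dots,a^n}$ with $a^{n+1}=a^n$. Its $n$ classes form a chain, so
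$2N(S)=2n$. The only regular class is $D=\set{a^n}$, and $c(D)=n$. Hence
\[
\lceil\log_2(n+1)\rceil\ \leq\ \hfin(S)\ \leq\ \hall(S)\ \leq\
\lceil\log_2n\rceil+2\ .
\]
More generally, a $\gJ$-trivial semigroup has $N(D)=1$ for every regular class,
and so $2\ell(S)-1\leq\hall(S)\leq\ell(S)\,(\lceil\log_2|S|\rceil+2)$.
\end{example}

\begin{example}[regular semigroups]
If every class of $S$ is regular, then $\Sh(D)=D$ and $c(D)=1$ for all $D$. So
$W(S)=N(S)$ and $\hall(S)\leq N(S)+\ell(S)$. For the monoid of all mappings of an
$n$-element set into itself, $\ell(S)=n$ and $N(S)\geq n!$. The earlier bound is
thus asymptotically halved.
\end{example}

\begin{example}[exact values]
If $S$ is a semilattice, then $W(S)=\ell(S)$. Therefore $\hfin(S)=\ell(S)$ and
$\hall(S)=2\ell(S)-1$.
\end{example}

Theorem~\ref{theorem:structure} also applies to Simon's original statement. A
ramseyan split of height $k$ of the inner cuts of a finite word yields a ramseyan
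factorisation tree of height at most $3k$, and a tree of height $k$ yields a split
of height at most $k$~\cite[Section~3.3]{col07}. Every finite labelled ordering is
the ordering of inner cuts of a word over the alphabet $S$. This gives the
following.

\begin{corollary}
For every morphism from $A^+$ to a finite semigroup $S$, every word has a ramseyan
factorisation tree of height at most $3W(S)$. For the product morphism from $S^+$
to $S$, some word requires height at least $\sqrt{W(S)/2}$.
\end{corollary}

We do not know an explicit formula that gives $\hfin(S)$ up to a constant factor
for every $S$. By Theorem~\ref{theorem:main}, such a formula would do the same for
$\hall(S)$.

\end{document}
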